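\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\title{On the second term of the Shannon function\\ for contact networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A contact network is an undirected graph with two terminals whose edges, called contacts, are labelled by literals. It accepts an input when the contacts with true labels connect the terminals. Let $L(n)$ be the least number of contacts that suffices for every Boolean function of $n$ variables. Shannon and Lupanov showed that $L(n)\sim 2^n/n$, and the relative error in this formula was known to have order between $(\log n)/n$ and $1/\sqrt n$. We prove that the number $N(n,M)$ of \emph{distinct functions} computable with at most $M$ contacts satisfies
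$$
\log_2N(n,M)=M\left(n-2\sqrt n+O\big(n^{1/4}\sqrt{\log n}\big)\right)
$$
for $2^n/n^2\le M\le 2^n/n$, and that
$$
L(n)=\frac{2^n}{n}\left(1+\frac{2}{\sqrt n}+O\left(\frac{\sqrt{\log n}}{n^{3/4}}\right)\right).
$$
The last formula also gives the complexity of almost all functions. This determines the second term in Shannon's synthesis problem and shows that it is not the one predicted by counting networks.
\end{abstract}

\section{Introduction}

A {\it contact network} (also called a contact circuit or a switching network) is a finite undirected multigraph with two distinguished vertices $\sigma_0\ne\sigma_1$, its {\it terminals}, in which every edge is labelled by one of the literals $x_1,\overline x_1,\ldots,x_n,\overline x_n$. The edges are called {\it contacts}. A contact {\it conducts} at an input $x\in\{0,1\}^n$ if its label is true at $x$. The network computes the Boolean function that equals $1$ exactly when a path of conducting contacts joins the terminals.

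For example, take two further vertices $u,v$ and give the five contacts $\sigma_0u$, $\sigma_0v$, $uv$, $u\sigma_1$, $v\sigma_1$ the labels $x_1,\ldots,x_5$, in this order. This network computes
$$
x_1x_4\vee x_2x_5\vee x_1x_3x_5\vee x_2x_3x_4.
$$
The last two terms come from paths that cross the contact $uv$ in opposite directions.

We write $L(f)$ for the least number of contacts in a network computing $f$. The function above depends on five variables, so it has $L(f)=5$. The {\it Shannon function} $L(n)$ is the maximum of $L(f)$ over all Boolean functions of $n$ variables.

The size of contact networks has been studied by Shannon \cite{shannon38,shannon49}, Riordan \& Shannon \cite{RS}, Lupanov \cite{lupanov58,lupanov84}, Lozhkin \cite{lozhkin96} and Shiganov \cite{shiganov}, among many others. The book of Jukna \cite{jukna} gives an introduction to the model and to its relation with branching programs.

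In 1949, Claude Shannon \cite{shannon49} posed the problem of estimating $L(n)$ and proved that it has order $2^n/n$. His lower bound $(1-o(1))2^n/n$ comes from comparing the number of networks with the number of functions.

In 1958, Oleg Lupanov \cite{lupanov58} proved that $L(n)\sim 2^n/n$. His method, in the form presented in \cite{lectures}, gives
\begin{equation}\label{oldup}
L(n)\le\frac{2^n}{n}\left(1+O\left(\frac1{\sqrt n}\right)\right).
\end{equation}

In 1996, Sergei Lozhkin \cite{lozhkin96} obtained so-called high accuracy bounds, which determine the second term of the Shannon function, for several classes of circuits (see also \cite{lozhkin22}). For these classes, which include networks with directed contacts, the second term agrees with the counting bound. For ordinary contact networks, a careful count gives
\begin{equation}\label{oldlow}
L(n)\ge\frac{2^n}{n}\left(1+\frac{2\log_2n-O(1)}{n}\right).
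\end{equation}
To our knowledge, \eqref{oldup} and \eqref{oldlow} are the best previous estimates, so that the order of the second term was open in Shannon's original model.

Here, we close this gap by studying the counting function
$$
N(n,M):=\#\left\{f:\{0,1\}^n\to\{0,1\}\ :\ L(f)\le M\right\}.
$$
When $M$ is within a polynomial factor of $2^n$, there are $2^{M(n+O(\log n))}$ nonisomorphic connected networks with $M$ contacts. We show that they compute far fewer functions than this.

\begin{theorem}\label{t1}
There are constants $K_1,K_2>0$ such that
$$
n-2\sqrt n-K_1n^{1/4}\le\frac{\log_2N(n,M)}{M}\le n-2\sqrt n+K_2n^{1/4}\sqrt{\log_2n}
$$
whenever $n$ is large enough and $M$ is an integer with $2^n/n^2\le M\le 2^n/n$. The upper bound remains true for $2^n/n^2\le M\le 2^{n-1}$.
\end{theorem}

\begin{theorem}\label{t2}
There are constants $K_3,K_4>0$ such that, for $n$ large enough,
$$
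\frac{2^n}{n}\left(1+\frac2{\sqrt n}-\frac{K_3\sqrt{\log_2n}}{n^{3/4}}\right)\le L(n)\le\frac{2^n}{n}\left(1+\frac2{\sqrt n}+\frac{K_4}{n^{3/4}}\right).
$$
The lower bound holds for $L(f)$ for all functions $f$ of $n$ variables apart from a proportion at most $2^{-2^n/n}$.
\end{theorem}

In particular, the order of the error term in \eqref{oldup} cannot be improved. The main work lies in the upper bound of Theorem \ref{t1}. The upper bound of Theorem \ref{t2} is a refinement of Lupanov's construction.

From now on, $\log$ is the logarithm to base $2$ and $[k]=\{1,\ldots,k\}$. Implied constants are absolute, and $n$ is always assumed to be large enough.

\section{Proving the upper bound in Theorem \ref{t1}}

In this section we assume that $2^n/n^2\le M\le 2^{n-1}$, and we set
$$
D=\lceil2\sqrt n\rceil,\qquad \Delta=\left\lceil\frac{n^{1/4}}{\sqrt{\log n}}\right\rceil,\qquad R=n^{1/4}\sqrt{\log n}.
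$$
Both $\Delta\log n$ and $D/\Delta$ are $O(R)$. We fix a function $f$, not identically zero, with $L(f)\le M$. Our goal is to describe $f$ with $M(n-2\sqrt n+O(R))$ bits.

The term $2\sqrt n$ arises as follows. Naming the far end of a contact takes about $n$ bits. The contacts of a spanning tree are almost free, so each vertex saves about $n$ bits. On the other hand, a vertex that carries $d$ different labels is nearly cut off from the rest of the network for only about a proportion $2^{-d}$ of the inputs. We will show that, to recover $f$, one essentially needs to name only vertices that are nearly cut off, and this saves $d$ bits each time. With $d$ contacts per vertex, the saving per contact is therefore $n/d+d\ge2\sqrt n$.

Some general devices that we use appear elsewhere. Frandsen and Miltersen \cite{FM} encode a circuit along a traversal to avoid paying for the names of its gates. De Koninck, Doyon and Verreault \cite{DDV} count the values of addition chains, as opposed to the chains, by passing to normalized chains in which many steps have an operand confined to a small set. We also use the minimum degree ordering of Matula and Beck \cite{MB} and the representation of a graph as a pairing of half-edges \cite{bollobas}.

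\subsection{A normal form}

Take a network with at most $M$ contacts that computes $f$. Since $f$ is not identically zero, the terminals lie in the same component of the underlying graph, and we discard the other components. The vertex set $V$ then satisfies $|V|\le M+1\le2^n$.

\begin{definition}
A {\it block} with label $y$ is the vertex set of a component, with at least two vertices, of the graph formed by the contacts labelled $y$. Blocks with different labels are regarded as different. A set $W\subseteq V$ is {\it small} if $1\le|W|\le2^{n-2D}$.
\end{definition}

Suppose that we erase all contacts and then place on each block a spanning tree carrying the label of that block. The new network is connected, computes $f$, and has at most $M$ contacts. No two of its contacts have the same ends and the same label. We choose these trees in two stages.

In the first stage, we maintain a nonempty subset $B'$ of each block $B$, starting with $B'=B$, and we put
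$$
a(W)=\sum_B\max(0,|B'\cap W|-1).
$$
As long as some small set $W$ satisfies $a(W)\ge3|W|$, we do the following. For each block with $|B'\cap W|\ge2$, we select one vertex of $B'\cap W$, join the other vertices of $B'\cap W$ to it by contacts with the label of $B$, and delete these other vertices from $B'$. The contacts created in one such step form a {\it packet} with {\it support} $W$. A packet has at least $3|W|$ contacts, all with both ends in $W$. The sets $B'$ shrink at each step, so the stage ends, and then
\begin{equation}\label{sparse}
a(W)<3|W|\qquad\mbox{for every small set }W.
\end{equation}

In the second stage the sets $B'$ stay fixed. For $u\in U\subseteq V$, let $\deg_U(u)$ be the number of blocks $B$ with $u\in B'$ and $|B'\cap U|\ge2$. Starting from $U_1=V$, choose $u_i\in U_i$ for which $d_i:=\deg_{U_i}(u_i)$ is minimal, and put $U_{i+1}=U_i\setminus\{u_i\}$. This orders the vertices. For each block $B$, we join the last vertex of $B'$ to all the other vertices of $B'$ by contacts with the label of $B$. We call these contacts {\it ordinary}. The vertex $u_i$ is the earlier end of exactly $d_i$ ordinary contacts.

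Every block has now received a spanning tree. We work with the resulting network for the rest of the section and denote its set of contacts by $E$.

\begin{definition}
The {\it weight} of a contact $c$ is $w(c)=D$ if $c$ belongs to a packet, and $w(c)=\min(d_i,D)$ if $c$ is ordinary with earlier end $u_i$.
\end{definition}

Thus $1\le w(c)\le D$. The weight of a contact is the number of bits that we will save on it.

\begin{lemma}\label{weights}
We have
$$
\sum_{c\in E}w(c)+(n-D)|V|\ge2\sqrt{n-D}\,|E|.
$$
\end{lemma}

\begin{proof}
Each contact in a packet has weight $D\ge2\sqrt{n-D}$. Moreover, for every $i$,
$$
d_i\min(d_i,D)+(n-D)\ge2\sqrt{n-D}\,d_i.
$$
This is the arithmetic-geometric mean inequality if $d_i\le D$, and it follows from $D\ge2\sqrt{n-D}$ otherwise. We sum over $i$ and add the contacts in packets.
\end{proof}

The next lemma places the ordinary contacts of large weight inside a set in which every vertex sees many labels.

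\begin{lemma}\label{cores}
For each $\tau\in[D]$ there is a set $C_\tau\subseteq V$ with the following properties.
\begin{enumerate}
\item[(a)] Every ordinary contact of weight $\tau$ has both ends in $C_\tau$.
\item[(b)] Every $u\in C_\tau$ is an end of $\tau$ ordinary contacts that have distinct labels and have both ends in $C_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d_i<\tau$ for all $i$, take $C_\tau=\emptyset$. Otherwise, take $C_\tau=U_i$ for the least $i$ with $d_i\ge\tau$. The earlier end $u_j$ of an ordinary contact of weight $\tau$ has $d_j\ge\tau$. Hence $j\ge i$, which proves (a).

Let $u\in U_i$. By the choice of $u_i$, at least $\tau$ blocks $B$ satisfy $u\in B'$ and $|B'\cap U_i|\ge2$. Their labels are distinct, because blocks with the same label are disjoint. For each of them, the last vertex of $B'$ lies in $U_i$. The star placed on $B'$ therefore joins $u$ to another vertex of $U_i$, whether or not $u$ is its centre. This proves (b).
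\end{proof}

We deduce that, for most inputs, few parts of the network containing a contact of large weight are nearly cut off.

\begin{lemma}\label{rare}
There is a set $Z$ of at most $2^n/n^2$ inputs such that the following holds for all $x\notin Z$ and all $\tau\in[D]$. Let $P_1,\ldots,P_k$ be disjoint subsets of $V$. Suppose that each $P_j$ contains an end of an ordinary contact of weight $\tau$, and that at most $\Delta$ contacts conducting at $x$ have exactly one end in $P_j$. Then
$$
k\le n^{\Delta+9}2^{n-\tau}.
$$
\end{lemma}

\begin{proof}
For each $\tau$ and each $u\in C_\tau$, fix $\tau$ contacts as in Lemma \ref{cores}(b). Call $u$ {\it $\tau$-quiet} at $x$ if at most $\Delta+5$ of them conduct at $x$. Any $j$ distinct literals are all false at a uniformly random input with probability at most $2^{-j}$. So $u$ is $\tau$-quiet with probability at most
$$
\sum_{j\le\Delta+5}\binom{\tau}{j}2^{j-\tau}\le(2\tau+1)^{\Delta+5}2^{-\tau}\le n^{\Delta+5}2^{-\tau}.
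$$
Let $Z$ be the set of inputs at which, for some $\tau$, more than $n^{\Delta+8}2^{n-\tau}$ vertices are $\tau$-quiet. Markov's inequality gives $|Z|\le D2^n/n^3\le2^n/n^2$.

Now let $x\notin Z$. At most $2^{2D}$ of the sets $P_j$ fail to be small. Suppose that $P_j$ is small. By Lemma \ref{cores}(a), the set $W=P_j\cap C_\tau$ is nonempty, and hence small. The ordinary contacts of a block form a tree on $B'$, so at most $a(W)$ ordinary contacts have both ends in $W$. By \eqref{sparse}, some $u\in W$ is an end of at most five of them. Among the $\tau$ contacts fixed at $u$, at most five thus have their other end in $P_j$, and at most $\Delta$ of the remaining ones conduct. So $P_j$ contains a $\tau$-quiet vertex. It follows that
$$
k\le2^{2D}+n^{\Delta+8}2^{n-\tau}\le n^{\Delta+9}2^{n-\tau},
$$
as claimed.
\end{proof}

\subsection{An encoding of the function}

We now construct a binary message from which a decoder, knowing only $n$ and $M$, can recover $f$. In general the message does not determine the network. After a header (Part 1), the decoder holds a guess $g\ge f$ (Part 2). The rest of the message consists of rounds, each of which supplies information about an input where the guess is wrong (Parts 3--5). We add up the costs in Part 6.

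Every field of the message is written in a prefix code determined by the preceding fields. An element of a set of size $A$ known to the decoder costs $\lceil\log A\rceil$ bits. More generally, if the decoder knows a probability distribution $\mu$ on a finite set, then an element $\omega$ with $\mu(\omega)>0$ costs $\lceil-\log\mu(\omega)\rceil$ bits, by Kraft's inequality \cite[Chapter 5]{CT}. The word ``first'' always refers to an ordering fixed in advance.

\vskip 10pt

\noindent
{\bf Part 1. The header}

Choose a spanning tree $E_0\subseteq E$ of the network. We send its shape as an ordered rooted tree, using $O(|V|)$ bits, and we number the vertices in depth-first order. We then send the labels of the contacts of $E_0$, the numbers of the two terminals and the number of packets. This takes $O(M\log n)$ bits. Next we send the packets.

\begin{lemma}\label{packets}
The contacts of a packet that lie outside $E_0$ can be sent at an average cost of at most $n-D+O(\log n)$ bits each.
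\end{lemma}

\begin{proof}
Let $W$ be the support, and let $k$ be the number of these contacts. Fewer than $|W|$ contacts of $E_0$ have both ends in $W$, so $k\ge2|W|$. We send $|W|$ and $k$ in unary, then the set $W$, and then the set of $k$ contacts. There are at most $n|W|^2$ possible contacts with both ends in $W$. The cost is therefore at most
\begin{align*}
\log\binom{2^n}{|W|}+\log\binom{n|W|^2}{k}+O(k)
&\le\frac k2\log\frac{e2^n}{|W|}+k\log\frac{en|W|}{2}+O(k)\\
&\le k\left(\frac n2+\frac12\log|W|+O(\log n)\right).
\end{align*}
Since $\log|W|\le n-2D$, the result follows.
\end{proof}

The contacts sent so far are {\it known}. The others, which are all ordinary, are {\it hidden}. We view a hidden contact as a pair of {\it stubs}, one attached to each of its ends, and we call these two stubs {\it partners}. A stub has the label and the weight of its contact. For each vertex, we send the list of its stubs with their labels and weights, without saying which stubs are partners. This takes $O(M\log n)$ bits and numbers the stubs, of which there are at most $2M\le2^n$. To {\it reveal} a hidden contact is to tell the decoder that its two stubs are partners. The contact then becomes known.

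Finally, we send the set $Z$ of Lemma \ref{rare} and the values of $f$ on $Z$. As $|Z|\le2^n/n^2\le M$, this also takes $O(M\log n)$ bits.

\vskip 10pt

\noindent
{\bf Part 2. Classes and the decoder's guess}

We maintain a partition of the hidden contacts into {\it classes}. All contacts of a class have the same label, and the decoder knows which stubs belong to each class. At the start, there is one class for each label occurring on a hidden contact. A contact leaves its class when it is revealed. We write $|Q|$ for the number of contacts in a class $Q$.

At the start, and again at the end of every round, we {\it clear} each class with $|Q|<2^{n-D}$. This means that we reveal all its contacts, by repeatedly naming the partner of its first remaining stub. Each contact $c$ revealed in this way costs at most
\begin{equation}\label{clear}
n-D+1\le n-w(c)+1
\end{equation}
bits. Consequently, when a round begins, every class has at least $2^{n-D}$ contacts and there are at most $2^D$ classes.

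\begin{definition}
Let $x$ be an input. A {\it cluster} at $x$ is a component of the graph on $V$ formed by the known contacts that conduct at $x$; it may consist of one vertex. A class, or a stub of a hidden contact, is {\it live} if its label is true at $x$. We denote by $\Gamma_x$ the bipartite multigraph whose nodes are the clusters and the live classes, and in which each live stub is an edge joining its cluster to its class.
\end{definition}

The decoder can construct $\Gamma_x$. Put $g(x)=1$ if the clusters containing the terminals lie in the same component of $\Gamma_x$, and $g(x)=0$ otherwise. A conducting path in the network gives a walk in $\Gamma_x$, so $g\ge f$. Revealing a contact or splitting a class creates no new connection between vertices. Hence the set of inputs at which $g\ne f$ can only shrink.

As long as some $x\notin Z$ has $g(x)=1$ and $f(x)=0$, we take the first such $x$ and perform a {\it round} at $x$. We will see that each round reveals a contact or splits a class into two nonempty classes. It therefore strictly refines the partition of the initially hidden contacts into classes and revealed singletons, so there are at most $M$ rounds. Their inputs form a nondecreasing sequence. We append this sequence to the header, at a cost of
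$$
\left\lceil\log\binom{2^n+M}{M}\right\rceil=O(M\log n)
$$
bits. After the last round we have $g=f$ outside $Z$, and the decoder knows $f$.

\vskip 10pt

\noindent
{\bf Part 3. The beginning of a round}

Consider a round at $x$. The clusters, the graph $\Gamma_x$ and all the notions introduced below refer to the state at the beginning of the round, and they are not updated during it.

A cluster is {\it light} if it has at most $\Delta$ live stubs, and {\it heavy} otherwise. A live stub is called light or heavy according to its cluster.

\begin{lemma}\label{light}
A light stub of weight $\tau$ can be named with at most $n-\tau+O(R)$ bits.
\end{lemma}

\begin{proof}
A conducting contact with exactly one end in a cluster is hidden and has a live stub in that cluster. So at most $\Delta$ conducting contacts leave a light cluster. Since hidden contacts are ordinary and $x\notin Z$, Lemma \ref{rare} applies to the light clusters containing a live stub of weight $\tau$. There are thus at most $\Delta n^{\Delta+9}2^{n-\tau}$ light stubs of weight $\tau$, and the decoder can list them. We send $\tau$ and the position of the stub in this list.
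\end{proof}

Colour a vertex red if a path conducting at $x$ joins it to $\sigma_0$ in the full network, and blue otherwise. The terminal $\sigma_1$ is blue, since $f(x)=0$. All vertices of a cluster have the same colour, which we give to the cluster and to its live stubs. We give each live class the colour of the majority of its heavy stubs, choosing red in the case of a tie. The decoder does not know these colours.

A live stub is {\it stray} if its colour differs from that of its class. The two ends of a conducting contact have the same colour, and therefore
\begin{equation}\label{partner}
\mbox{the partner of a stray stub is stray.}
\end{equation}
It is here that we need contacts to conduct in both directions.

Let $m$ be the number of heavy stray stubs, and put
$$
T=2^{n-3D}.
$$
We send one bit to say whether $m\le T$ or $m>T$.

\vskip 10pt

\noindent
{\bf Part 4. Rounds with $m\le T$}

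We first construct a small set of stubs outside of which one heavy stray stub yields many others.

\begin{lemma}\label{setX}
Suppose that $m\le T$. The decoder can construct a set $X$ of at most $2^{n-D+1}$ heavy stubs with the following property. If a heavy stray stub lies outside $X$, then its cluster has more than $\Delta/2$ live stubs outside $X$, and all of them are stray.
\end{lemma}

\begin{proof}
Let $\Gamma^*$ be obtained from $\Gamma_x$ by deleting the light clusters. For each pair of live classes that can be separated in $\Gamma^*$ by deleting a set of at most $T$ edges, take the first such set. Let $X_0$ be the union of these sets, so that $|X_0|\le2^{2D}T=2^{n-D}$. To obtain $X$, add to $X_0$ all live stubs of those heavy clusters that have at least half of their live stubs in $X_0$. Then $|X|\le2|X_0|$, and the construction does not involve the colours.

After the $m$ heavy stray stubs are deleted from $\Gamma^*$, every remaining edge joins two nodes of the same colour. Since $m\le T$, it follows that deleting $X_0$ separates every red class from every blue class in $\Gamma^*$.

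Let $b\notin X$ be a heavy stray stub with cluster $P$. The stubs of $P$ were not added when passing from $X_0$ to $X$. So more than half of the live stubs of $P$, and hence more than $\Delta/2$ of them, lie outside $X$. Suppose that one of these, say $b'$, is not stray. Then the classes of $b$ and $b'$ have different colours, and the edges $b,b'$ join them in $\Gamma^*$ while avoiding $X_0$. This is impossible.
\end{proof}

\begin{lemma}\label{few}
If $m\le T$, then a nonempty set $F$ of hidden contacts can be revealed at a total cost of at most
$$
\sum_{c\in F}\big(n-w(c)+O(R)\big)
$$
bits.
\end{lemma}

\begin{proof}
Since $g(x)=1$, the decoder can find the first simple path in $\Gamma_x$ from the cluster of $\sigma_0$ to the cluster of $\sigma_1$. Its ends have different colours, so one of its edges is a stray stub $a_0$.

We explore from $a_0$, maintaining a set $Y$ of heavy stray stubs that the decoder knows. Initially $Y=\emptyset$ and $a=a_0$. At each step we name the partner $b$ of $a$, which is stray by \eqref{partner}. Let $c$ be the contact formed by $a$ and $b$. Two bits indicate which of the following cases occurs.
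\begin{enumerate}
\item[(i)] The stub $b$ is light. We name it with at most $n-w(c)+O(R)$ bits, by Lemma \ref{light}.
\item[(ii)] The stub $b$ lies in $X\cup Y$. Since $|Y|\le m\le T$, we can name it with at most $n-D+2\le n-w(c)+2$ bits.
\item[(iii)] The stub $b$ is heavy and lies outside $X\cup Y$. We name it with $n\le n-w(c)+D$ bits, and we add to $Y$ all live stubs of its cluster that lie outside $X$. They are stray by Lemma \ref{setX}.
\end{enumerate}
At the first step the decoder does not yet know $a_0$. However, $b$ determines its class, and only two edges of the path meet this class, so one more bit identifies $a_0$. At each later step, we take for $a$ the first stub of $Y$ whose contact is still hidden. We stop when there is no such stub, and we let $F$ be the set of contacts revealed.

Different steps of type (iii) concern different clusters, and each adds more than $\Delta/2$ stubs to $Y$. At the end, every stub of $Y$ belongs to a contact of $F$, so $|Y|\le2|F|$. There are therefore at most $4|F|/\Delta$ steps of type (iii). Their additional cost is at most $4|F|D/\Delta=O(R|F|)$.
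\end{proof}

A round with $m\le T$ consists of the exploration in Lemma \ref{few}, followed by the clearing step.

\vskip 10pt

\noindent
{\bf Part 5. Rounds with $m>T$}

For a live class $Q$, let $h_Q$ be the number of its heavy stubs and $m_Q$ the number of its heavy stray stubs. By the choice of the colour of $Q$,
\begin{equation}\label{minority}
m_Q\le h_Q/2\le|Q|.
\end{equation}
We define
$$
I=\sum_{Q:\,m_Q>0}m_Q\log\frac{2e|Q|}{m_Q},
$$
so that $I\ge\sum_Qm_Q=m$.

\begin{lemma}\label{colours}
If $m>T$, then the set of heavy stray stubs can be sent with $O(I/\Delta)$ bits.
\end{lemma}

\begin{proof}
We first send the colour of each live class $Q$ and the number $m_Q$. This takes at most $(n+1)2^D\le T/\Delta\le I/\Delta$ bits. Whenever $h_Q>0$, the decoder now knows the distribution $\mu_Q$ of the colour of a uniformly random heavy stub of $Q$.

Write $\chi(\cdot)$ for colours and $Q(b)$ for the class of a stub $b$. For a heavy cluster $P$, let $\mu_P$ be the average of the distributions $\mu_{Q(b)}$ over the live stubs $b$ of $P$. Then $\mu_P(\chi(P))>0$. We send the colours of all heavy clusters in a single field, using the product of the distributions $\mu_P$. The function $-\log$ is convex, and each heavy cluster has more than $\Delta$ live stubs. Hence the cost is at most
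$$
1+\sum_{P\ \mathrm{heavy}}\log\frac1{\mu_P(\chi(P))}\le1+\frac1\Delta\sum_{b\ \mathrm{heavy}}\log\frac1{\mu_{Q(b)}(\chi(b))}.
$$
The stubs of a class $Q$ contribute nothing to the last sum if $m_Q=0$. Otherwise they contribute
$$
m_Q\log\frac{h_Q}{m_Q}+(h_Q-m_Q)\log\frac{h_Q}{h_Q-m_Q}\le m_Q\log\frac{eh_Q}{m_Q}.
$$
By \eqref{minority}, this field has at most $1+I/\Delta$ bits. The colours of the classes and of the heavy clusters determine the heavy stray stubs.
\end{proof}

A round with $m>T$ begins by sending this set. Let $k$ be the number of heavy stray stubs whose partners are light. We send $k$ with $n$ bits and specify these $k$ stubs among the $m$. Since $\binom mk\Delta^{-k}\le(1+1/\Delta)^m$, this takes at most $k\log\Delta+O(m/\Delta)$ bits. We then name their partners by Lemma \ref{light}. This reveals a set $F$ of $k$ contacts, and the cost of the round so far is at most
\begin{equation}\label{many}
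\sum_{c\in F}\big(n-w(c)+O(R)\big)+O(I/\Delta).
\end{equation}

By \eqref{partner}, the remaining heavy stray stubs are paired among themselves. Those in a class $Q$ thus form a set $Q'\subseteq Q$ of contacts, and \eqref{minority} gives
\begin{equation}\label{split}
|Q'|\le m_Q/2\le|Q|/2.
\end{equation}
If $Q'$ is nonempty, we split it off as a new class. This costs nothing, as the decoder already knows its stubs. The round ends with the clearing step. Since $m>0$, we have revealed a contact or split a class, as required in Part 2.

It remains to control the last term of \eqref{many} over the whole message.

\begin{lemma}\label{total}
The sum of $I$ over all rounds with $m>T$ is $O(DM)$.
\end{lemma}

\begin{proof}
Consider one such round. For each class with $m_Q>0$, put
$$
\ell_Q=\min\left(5D+2,\ \log\frac{2e|Q|}{m_Q}\right)\ge1.
$$
The classes with $m_Q\le2^{n-5D}$ contribute at most $2^D2^{n-5D}(n+2)\le T<m$ to $I$. For all other classes, the minimum defining $\ell_Q$ is attained by its second entry, because $2|Q|\le2^n$. Therefore
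$$
I\le m+\sum_Qm_Q\ell_Q\le2\sum_Qm_Q\ell_Q.
$$
Charge $4\ell_Q$ to each contact of $Q$ that has a heavy stray stub. There are at least $m_Q/2$ such contacts, so the charges of the round add up to at least $I$.

Now fix a contact $c$. If $c$ is revealed in some round, possibly in its clearing step, then it is charged at most $4(5D+2)$ in that round. In any other round in which it is charged, it moves from a class $Q$ to the class $Q'$, which survives the clearing step. Then $|Q'|\ge2^{n-D}$ and, by \eqref{split},
$$
\ell_Q\le\log\frac{e|Q|}{|Q'|}\le3\log\frac{|Q|}{|Q'|}.
$$
The size of the class containing $c$ never increases and is initially at most $2^n$. So the numbers $\log(|Q|/|Q'|)$ from these rounds have sum at most $D$. In all, $c$ is charged at most $4(8D+2)$, which proves the lemma.
\end{proof}

\vskip 10pt

\noindent
{\bf Part 6. The length of the message}

Apart from the packets, the header takes $O(M\log n)$ bits. The bits announcing the type of each round number at most $M$. Every contact $c\notin E_0$ is sent or revealed at most once, and $n-w(c)\ge0$ for those that stay hidden. Combining Lemmas \ref{packets}, \ref{few} and \ref{total} with \eqref{clear} and \eqref{many}, we find that the message has length at most
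$$
\sum_{c\in E\setminus E_0}\big(n-w(c)\big)+O(MR).
$$
The tree $E_0$ has $|V|-1$ contacts, each of weight at most $D$. Hence, by Lemma \ref{weights},
\begin{align*}
\sum_{c\in E\setminus E_0}\big(n-w(c)\big)&\le n|E|-\sum_{c\in E}w(c)-(n-D)(|V|-1)\\
&\le\left(n-2\sqrt{n-D}\right)|E|+n.
\end{align*}
Since $|E|\le M$ and $\sqrt{n-D}=\sqrt n-O(1)$, the message has at most $M(n-2\sqrt n+O(R))$ bits. Different functions have different messages, and there are fewer than $2^{\ell+1}$ binary strings of length at most $\ell$. Allowing for the zero function, we conclude that
$$
\log N(n,M)\le M\left(n-2\sqrt n+K_2R\right)
$$
for an absolute constant $K_2$. This is the upper bound in Theorem \ref{t1}.

\section{Proving the lower bound in Theorem \ref{t2}}

With $R$ as in the previous section, take
$$
M=\left\lfloor\frac{2^n}{n-2\sqrt n+(K_2+1)R}\right\rfloor.
$$
Then $2^n/n\le M\le2^{n-1}$, and the upper bound in Theorem \ref{t1} gives
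$$
\log N(n,M)\le2^n-MR\le2^n-\frac{2^n}{n}.
$$
So the functions with $L(f)\le M$ form a proportion at most $2^{-2^n/n}$ of all $2^{2^n}$ functions. Every other function satisfies
$$
L(f)\ge M+1>\frac{2^n}{n-2\sqrt n+(K_2+1)R}\ge\frac{2^n}{n}\left(1+\frac2{\sqrt n}-\frac{(K_2+1)R}{n}\right),
$$
where we used $1/(1-\theta)\ge1+\theta$ for $\theta<1$. We may thus take $K_3=K_2+1$.

\section{Proving the upper bound in Theorem \ref{t2}}

The two remaining bounds come from an explicit construction. We first recall the classical ideas on which it rests.

\subsection{The Lupanov approach}

Lupanov \cite{lupanov58} cuts the truth table of $f$ into strings of length $s$, with $s$ close to $n$. The network contains a vertex for each of the $2^s$ possible strings, and a single contact leading to the appropriate vertex records $s$ values of $f$. To prevent current from passing between these vertices, the cube is divided into cells on which exactly one literal of a given list is true, and each cell receives its own network. We obtain such cells by translating the graph of a map, as in the regular partitions of \cite{lectures}.

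A list of $p$ literals allows $p$ recording contacts to leave one vertex, but it requires about $2^p$ cells, which forces $s$ down to about $n-p$. To reach the constant $2$, we take $p$ close to $\sqrt n$ and use a second, shorter list, so that each such vertex costs only $1+o(1)$ further contacts.

\subsection{A construction attaining the constant $2$}

Put
$$
p=\lceil\sqrt n\rceil,\quad r=\lceil n^{1/4}\rceil,\quad q=\lceil3\log n\rceil,\quad t=n-p-r-q,\quad s=t-2q.
$$
Write an input as $(z,\alpha,\beta,v)$, with $z\in\{0,1\}^q$, $\alpha\in\{0,1\}^r$, $\beta\in\{0,1\}^p$ and $v\in\{0,1\}^t$. Let $G=\lceil2^q/(rps)\rceil$, and fix an injection
$$
z\longmapsto\big(\gamma(z),i(z),j(z),k(z)\big)\in[G]\times[r]\times[p]\times[s].
$$
We divide the inputs into $G2^{r+p}$ {\it cells} according to the value of
$$
\big(\gamma(z),\ \alpha\oplus\mathbf e_{i(z)},\ \beta\oplus\mathbf e_{j(z)}\big),
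$$
where $\mathbf e_i$ denotes the $i$-th unit vector.

Fix a function $f$ and a cell, with value $(\gamma,a,b)$. Let $A_i$ be the literal expressing $\alpha_i\ne a_i$, and let $B_j$ be the literal expressing $\beta_j\ne b_j$. At an input of the cell, $A_i$ is true exactly when $i=i(z)$, and $B_j$ is true exactly when $j=j(z)$. Such an input is determined by its {\it coordinates} $(v,i(z),j(z),k(z))$. Let $S(v,i,j)$ be the set of those $k\in[s]$ for which the cell contains an input with coordinates $(v,i,j,k)$ at which $f=1$. The network of the cell is built as follows.

\begin{enumerate}
\item Join $\sigma_0$ to a new vertex $o$ by parallel paths that test membership of the cell. At most one path is needed for each value of $z$, so this takes at most $n2^q$ contacts.
\item Attach to $o$ a complete binary tree of depth $t$, in which the two contacts going down from a vertex of depth $h-1$ are labelled $v_h$ and $\overline v_h$. Its leaves correspond to the vectors $u\in\{0,1\}^t$, and it has fewer than $2^{t+1}$ contacts.
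\item Join each leaf $u$ to $r$ new vertices $(u,i)$, the $i$-th contact being labelled $A_i$.
\item Create a vertex $o_S$ for each $S\subseteq[s]$. For all $u$, $i$ and $j$, join $(u,i)$ to $o_{S(u,i,j)}$ by a contact labelled $B_j$.
\item Join each $o_S$ to $\sigma_1$ by its own parallel paths, testing whether $k(z)\in S$. This takes at most $q2^q$ contacts for each $S$.
\end{enumerate}

\begin{lemma}\label{cell}
This network accepts an input if and only if the input lies in the cell and $f$ equals $1$ at it.
\end{lemma}

\begin{proof}
Inputs outside the cell are rejected because of step 1. Consider an input $(z,\alpha,\beta,v)$ of the cell, and the layered graph built in steps 2--4. Each of its vertices, other than the $o_S$, has exactly one conducting contact to the next layer. Following these contacts leads from any vertex to a unique $o_S$, and the two ends of a conducting contact lead to the same one. Within this graph, $o$ is therefore connected to exactly one vertex $o_S$, namely the one with $S=S(v,i(z),j(z))$. A simple path that enters one of the paths of step 5 can leave it only at $\sigma_1$. So the input is accepted exactly when $k(z)\in S(v,i(z),j(z))$, that is, when $f=1$.
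\end{proof}

We connect the networks of all cells in parallel, so that they share only their terminals. By Lemma \ref{cell}, the result computes $f$. Hence
$$
L(f)\le G2^{r+p+t}(2+r+rp)+G2^{r+p}\left(n2^q+q2^{q+s}\right).
$$
Since $G\le2^q$ and $r+p+s=n-3q$, the second term is at most $2n2^{n-q}\le2^{n+1}/n^2$. Since $rps\le2^q/n$, we have $G\le(1+1/n)2^q/(rps)$, and the first term is at most
$$
\frac{2^n}{s}\left(1+\frac1n\right)\left(1+\frac1p+\frac2{rp}\right).
$$
Finally,
$$
\frac ns=1+\frac1{\sqrt n}+O(n^{-3/4}),\qquad\frac1p+\frac2{rp}=\frac1{\sqrt n}+O(n^{-3/4}).
$$
Together, these estimates give the upper bound in Theorem \ref{t2}.

\section{Proving the lower bound in Theorem \ref{t1}}

Let $2^n/n^2\le M\le2^n/n$, and again put $q=\lceil3\log n\rceil$. By the upper bound in Theorem \ref{t2}, applied to $n-q$ variables, there is an absolute constant $K>0$ such that
$$
L(n-q)+q\le H:=\frac{2^{n-q}}{n}\left(1+\frac2{\sqrt n}+\frac{K}{n^{3/4}}\right).
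$$
Put $J=\lfloor M/H\rfloor$. The bounds on $M$ give $n^2/2\le M/H\le2^q$, so we can fix $J$ different assignments to the first $q$ variables.

Consider any function that vanishes outside the $J$ corresponding subcubes. For each subcube, place a path of $q$ contacts testing the assignment in series with a smallest network for the restriction of the function. Connecting these $J$ networks in parallel computes the function with at most $JH\le M$ contacts. It follows that
$$
\log N(n,M)\ge J2^{n-q}\ge\left(1-\frac2{n^2}\right)\frac{M2^{n-q}}{H}\ge M\left(n-2\sqrt n-K_1n^{1/4}\right)
$$
for an absolute constant $K_1$. This proves the lower bound in Theorem \ref{t1}.

\end{document}
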